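\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{Higher deformations of Jacobian orders and period four}
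\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-singular higher tetrahedral algebras of Erdmann and Skowro\'nski are obtained by adding higher terms to the relations of a graded Jacobian algebra which is finite over a central polynomial ring $K[z]$. We study all deformations of this kind. We give a condition which forces every finite-dimensional deformation to be self-injective with invertible fourth bimodule syzygy, and prove that it is necessary for deformations of large order. This extends the periodicity theorem for higher tetrahedral algebras to prime Jacobian orders. We also construct, for every $k$ not divisible by the characteristic, a symmetric algebra of period $4k$ whose simple modules all have period $4$.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

We work over an algebraically closed field $K$ of arbitrary characteristic. Modules are right modules, paths are composed from left to right, and $D=\Hom_K(-,K)$. Bimodules over an algebra $A$ are identified with modules over $A^e=A^{\mathrm{op}}\otimes_K A$. A finite-dimensional algebra $A$ is \emph{self-injective} precisely when the bimodule $D(A)$ is invertible, the inverse being $\Hom_A(D(A),A)$. It is \emph{symmetric} when $D(A)\cong A$ as bimodules.

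Let $\Omega_A$ denote the syzygy operator. The \emph{period} of a module $M$ is the least $n\geq1$ with $\Omega_A^n(M)\cong M$, and $M$ is \emph{periodic} if such an $n$ exists. The same words, applied to the algebra $A$, refer to the $A^e$-module $A$. Green, Snashall and Solberg \cite{GSS} showed that if all simple modules are periodic, then some bimodule syzygy of $A$ is a twist of $A$ by an automorphism. Enomoto \cite{En} has recently found a non-symmetric algebra which is not periodic, although its simple modules have period $4$.

Erdmann and Skowro\'nski \cite{HTA} introduced the higher tetrahedral algebras $\Lambda(m,\lambda)$, for $m\geq2$ and $\lambda\in K$. These are tame symmetric algebras of dimension $36m$. The main theorem of \cite{HTA} asserts that four conditions on $\Lambda(m,\lambda)$ are equivalent: some simple module is periodic, all simple modules have period $4$, the algebra has period $4$, and $\lambda\neq0$. Periodicity is also known for further tame families \cite{WSA,HSA,SS}, and the algebras of generalized quaternion type with $2$-regular quiver are classified in \cite{GQT}. A Jacobian algebra which is already known to be self-injective has periodic simple modules; see \cite{HI,La2} and, for a recent extension, \cite{BS}. Our first aim is a general theorem in which self-injectivity is a conclusion, and in which neither the quiver nor the representation type is prescribed.

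Let $Q$ be a finite quiver, and $\widehat{KQ}$ its completed path algebra. Following Ladkani \cite{La1}, a \emph{hyperpotential} is a family $\rho=(\rho_a)_{a\in Q_1}$ with
\[
 \rho_a\in e_{t(a)}\widehat{KQ}e_{s(a)},\qquad \sum_a a\rho_a=\sum_a\rho_a a .
\]
We always assume that only paths of length at least $2$ occur in the $\rho_a$. The cyclic derivatives of a potential are the basic example. The \emph{Jacobian algebra} $J(\rho)$ is the quotient of $\widehat{KQ}$ by the closed ideal generated by the $\rho_a$.

Give each arrow $a$ a positive integer weight $|a|$. We call $\rho$ \emph{homogeneous of weight} $w$ if each $\rho_a$ is homogeneous of weight $w-|a|>0$. Fix such a $\rho$, and assume that the graded algebra
\[
 R=KQ/(\rho_a : a\in Q_1)
\]
is a finitely generated $K[z]$-module, where $z$ acts by a central homogeneous element of positive weight. A \emph{deformation} of $R$ is an algebra $A=J(\rho+\rho')$, where $\rho'$ is a hyperpotential all of whose components have weight greater than $w$. It has \emph{order at least} $r$ if these weights are at least $w+r$. The algebra $A$ is filtered by weight, and $\gr A$ is a quotient of $R$. We put
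\[
 N(R)=\Ext^1_{R^e}(R,R^e).
\]
The left and right actions of $z$ on this bimodule coincide.

\begin{main-theorem}\label{th:1}
Let $A$ be a finite-dimensional deformation of $R$.
\begin{enumerate}[\upshape(i)]
\item If $N(R)$ is torsion-free over $K[z]$, then $A$ is self-injective and
\[
 \Omega^4_{A^e}(A)\cong\Hom_A(D(A),A).
\]
The hypothesis holds whenever $R$ is torsion-free over $K[z]$.
\item There is an integer $r_0$, independent of $A$, with the following property: if $A$ is self-injective and has order at least $r_0$, then $N(R)$ is torsion-free over $K[z]$.
\end{enumerate}
\end{main-theorem}

We call $R$ a \emph{prime Jacobian order} if it is prime and infinite-dimensional. By Tsen's theorem we then have $R\otimes_{K[z]}K(z)\cong M_n(L)$, for a function field $L$ in one variable. Let $\phi:KQ\to M_n(L)$ be the resulting homomorphism. A homogeneous hyperpotential $\rho'$ of weight greater than $w$ is \emph{transversal} if the differential form
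\[
 \vartheta(\rho')=\sum_a\tr\big(\phi(\rho'_a)\,\mathrm{d}\phi(a)\big)\in\Omega^1_{L/K}
\]
is non-zero. We shall see that transversal hyperpotentials of arbitrarily large weight always exist. For such a $\rho'$ and $\lambda\neq0$, the algebra $J(\rho+\lambda\rho')$ is finite-dimensional, and its associated graded algebra is $R/\fa$, for an ideal $\fa$ independent of $\lambda$ (Proposition~\ref{prop:transversal}). We set
\[
 \Lambda(\lambda)=J(\rho+\lambda\rho')\quad(\lambda\neq0),\qquad \Lambda(0)=R/\fa .
\]
Let $R_+$ be the ideal of $R$ generated by the arrows. The inclusion $\fa\subseteq zR_+$ is automatic once the weight of $\rho'$ is large.

\begin{main-theorem}\label{th:2}
Let $R$ be a prime Jacobian order such that at least two arrows start at each vertex. Let $\rho'$ be transversal, with $\fa\subseteq zR_+$. For $\Lambda=\Lambda(\lambda)$, the following conditions are equivalent.
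\begin{enumerate}[\upshape(i)]
\item Some simple $\Lambda$-module is periodic.
\item Every simple $\Lambda$-module is periodic.
\item $\Lambda$ is self-injective and $\Omega^4_{\Lambda^e}(\Lambda)\cong\Hom_\Lambda(D(\Lambda),\Lambda)$.
\item $\lambda\neq0$.
\end{enumerate}
If they hold and $\Lambda$ is symmetric, then $\Lambda$ and all its simple modules have period $4$.
\end{main-theorem}

The main theorem of \cite{HTA} is the case of one particular order in $M_6(K(z))$; see Example~\ref{ex:tetra}. The construction resembles Yomdin's passage from a function with one-dimensional critical locus to a series of isolated singularities \cite{Yo}.

In Theorem~\ref{th:2}, and in the tame families quoted above, a symmetric algebra whose simple modules have period $4$ has period $4$ itself. Our last result shows that this implication does not hold for all symmetric algebras.

\begin{main-theorem}\label{th:3}
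Let $k$ be a positive integer not divisible by the characteristic of $K$. There is an indecomposable finite-dimensional symmetric algebra with $k(k+2)$ simple modules, all of period $4$, which is a periodic algebra of period exactly $4k$.
\end{main-theorem}

We do not decide whether a symmetric algebra with periodic simple modules can fail to be periodic. Nor do we determine in general which of the algebras in Theorem~\ref{th:2} are symmetric.

Section~\ref{sec:pre} introduces the Ginzburg dg algebra and its weight filtration. Section~\ref{sec:bimodule} relates its cohomology to bimodule resolutions. The three theorems are proved in Sections \ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}.

\section{Preliminary results}\label{sec:pre}

We shall repeatedly use Rees's change of rings isomorphism.

\begin{lemma}\label{lem:rees}
Let $c$ be a central non-zero-divisor of a ring $B$. For $B/cB$-modules $M$ and $n\geq0$, there are natural isomorphisms
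\[
 \Ext^{n+1}_B(M,B)\cong\Ext^n_{B/cB}(M,B/cB).
\]
\end{lemma}

For a finitely generated graded $K[z]$-module $X$, put $\overline X=X/(z-1)X$. Since $z-1$ acts injectively on graded modules, this functor is exact on them. Moreover,
\begin{equation}\label{eq:rank}
 \rk X=\dim\overline X=\dim X/zX-\dim\Ker(z|_X).
\end{equation}

We next recall the Ginzburg dg algebra \cite{Gi,La1}. Place the arrows of $Q$ in cohomological degree $0$. Adjoin an arrow $a^*:t(a)\to s(a)$ of degree $-1$ and weight $w-|a|$ for each arrow $a$, and a loop $t_i$ of degree $-2$ and weight $w$ at each vertex $i$. Let $\Gamma_0$ be the path algebra of the enlarged quiver, with differential
\[
 d_0a=0,\qquad d_0a^*=\rho_a,\qquad d_0t_i=e_i\sum_a(aa^*-a^*a)e_i .
\]
This differential preserves weights, each weight space is finite-dimensional, and $H^0(\Gamma_0)=R$.

For a deformation $A=J(\rho+\rho')$, let $d'$ be the derivation which sends $a^*$ to $\rho'_a$ and kills the other generators. Let $\Gamma$ be the completion of $\Gamma_0$ in each cohomological degree, with differential $d=d_0+d'$. Then $H^0(\Gamma)=A$. We write $F^n$ for the part of weight at least $n$, and $I$ for the kernel of $R\to\gr A$.

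Let $r\geq1$, and consider, for all $n$, the elements $x\in F^n\Gamma^{-1}$ with $dx\in F^{n+r}\Gamma^0$. The classes of their components of weight $n$ span a graded sub-bimodule $Z_r$ of $H^{-1}(\Gamma_0)$. The classes of the components of $dx$ of weight $n+r$ span a graded ideal $I_{r+1}$ of $R$. We have
\[
 H^{-1}(\Gamma_0)=Z_1\supseteq Z_2\supseteq\cdots,\qquad
 0=I_1\subseteq I_2\subseteq\cdots,\qquad \bigcup_r I_r=I .
\]
As in the spectral sequence of any filtered complex, $d$ induces isomorphisms
\begin{equation}\label{eq:ss}
 Z_r/Z_{r+1}\cong I_{r+1}/I_r .
\end{equation}
They raise weight by $r$. They are $R$-bimodule maps, because $d$ commutes with multiplication by paths of $Q$. Put $Z=\bigcap_r Z_r$.

\begin{lemma}\label{lem:lift}
If $Z=0$, then $H^{-1}(\Gamma)=0$, and every non-zero homogeneous cocycle of $\Gamma_0^{-2}$ is the lowest component of a cocycle of $\Gamma^{-2}$.
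\end{lemma}

\begin{proof}
Let $x\in F^n\Gamma^{-1}$ be a cocycle. The class of its component of weight $n$ lies in $Z$, so this component is $d_0y$ for some $y$ of weight $n$. Then $x-dy\in F^{n+1}\Gamma^{-1}$. Iterating and using completeness, we get $x\in d(F^n\Gamma^{-2})$. This proves the first claim. If $u\in\Gamma_0^{-2}$ is a cocycle of weight $n$, then $du$ is a cocycle in $F^{n+1}\Gamma^{-1}$. Hence $du=du'$ with $u'\in F^{n+1}\Gamma^{-2}$, and $u-u'$ is as required.
\end{proof}

\section{Bimodule resolutions of Jacobian algebras}\label{sec:bimodule}

The results of this section are essentially known; compare \cite{Gi} and \cite[Theorem~3.7]{HI}. We include proofs since we need them in two settings. Let $(B,\Gamma_B)$ be either $(R,\Gamma_0)$, or $(A,\Gamma)$ with $A$ finite-dimensional. In this section $\rho$ denotes the hyperpotential defining $B$.

Let $V_0,V_1,V_2,V_3$ be spanned by the $e_i$, the $a$, the $a^*$ and the $t_i$, respectively. Unadorned tensor products are over $V_0$. Define a complex $\bP$ of projective bimodules by $\bP_j=B\otimes V_j\otimes B$ and
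\begin{align*}
 1\otimes a\otimes1&\mapsto a\otimes1-1\otimes a,\\
 1\otimes a^*\otimes1&\mapsto\sum_{u,b,v}c(aubv)\,u\otimes b\otimes v,\\
 1\otimes t_i\otimes1&\mapsto\sum_{s(a)=i}a\otimes a^*\otimes1-\sum_{t(a)=i}1\otimes a^*\otimes a .
\end{align*}
Here $u,v$ are paths, $b$ is an arrow, and $c(p)$ is the coefficient of $p$ in $\sum_a a\rho_a$. The sequence $\bP_2\to\bP_1\to\bP_0\to B\to0$ is the usual beginning of a bimodule resolution. It is exact and splits on either side, and the kernel of $\bP_2\to\bP_1$ is a direct summand on either side. Therefore, for each left module $Y$,
\begin{equation}\label{eq:split}
 H_0(\bP\otimes_BY)=Y,\quad H_1(\bP\otimes_BY)=0,\quad H_2(\bP\otimes_BY)=H_2(\bP)\otimes_BY,
\end{equation}
and similarly for right modules.

The hyperpotential identity says that $c$ is invariant under rotation of cycles. Pairing $a$ with $a^*$ and $e_i$ with $t_i$ thus identifies $\Hom_{B^e}(\bP,B^e)$ with $\bP$ read backwards, up to signs. In particular,
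\[
 H_2(\bP)\cong\Ext^1_{B^e}(B,B^e)=:N(B).
\]

\begin{lemma}\label{lem:bimodule}
\begin{enumerate}[\upshape(i)]
\item For finite-dimensional $B$-modules $M$, we have $\Ext^2_B(M,B)=0$ and a natural isomorphism $\Ext^1_B(M,B)\cong N(B)\otimes_BD(M)$.
\item $H^{-1}(\Gamma_B)\cong N(B)$ as bimodules. If $N(B)=0$, then $H^{-2}(\Gamma_B)\cong H_3(\bP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Self-duality of $\bP$ gives
\begin{equation}\label{eq:dual}
 H^j\Hom_B(M\otimes_B\bP,B)\cong H_{3-j}\big(\bP\otimes_BD(M)\big).
\end{equation}
The first three terms of $M\otimes_B\bP$ begin a projective resolution of $M$. So the left side equals $\Ext^j_B(M,B)$ for $j\leq1$, and contains $\Ext^2_B(M,B)$ for $j=2$. Now apply \eqref{eq:split}.

(ii) Put $V=V_1\oplus V_2\oplus V_3$. Since $\Gamma_B$ is the (completed) tensor algebra on $V$, there is an exact sequence of complexes
\[
 0\to\Gamma_B\otimes V\otimes B\to\Gamma_B\otimes B\to B\to0 .
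\]
The first map sends $x\otimes v\otimes y$ to $xv\otimes y-x\otimes vy$. Filter its cone by the index $j$ of $V_j$. We obtain a spectral sequence of bimodules with four columns,
\[
 E^1_{j,s}=H^{-s}(\Gamma_B)\otimes_B\bP_j ,
\]
whose limit is $B$, in total degree zero. By \eqref{eq:split}, $E^2_{0,s}=H^{-s}(\Gamma_B)$ and $E^2_{1,s}=0$. Hence $E^2_{2,0}\to E^2_{0,1}$ is an isomorphism. If these terms vanish, the row $s=1$ is zero, and $E^3_{3,0}=H_3(\bP)$ maps isomorphically to $E^3_{0,2}=H^{-2}(\Gamma_B)$.
\end{proof}

\begin{corollary}\label{cor:selfinj}
A finite-dimensional deformation $A$ is self-injective if and only if $H^{-1}(\Gamma)=0$. In that case $\bP$ begins a minimal bimodule resolution of $A$, and
\[
 \Omega^4_{A^e}(A)\cong H^{-2}(\Gamma)\cong\Hom_A(D(A),A).
\]
If moreover at least two arrows start at $i$, then the simple module $S_i$ at $i$ is not isomorphic to $\Omega_A^2(S_i)$.
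\end{corollary}

\begin{proof}
The criterion follows from Lemma~\ref{lem:bimodule}, where $M=D(A)$ gives the necessity. When it holds, $\bP$ is exact at $\bP_1$ and $\bP_2$, and its differentials are radical maps. So the fourth syzygy is $H_3(\bP)$, which is $\Hom_A(D(A),A)$ by \eqref{eq:dual}. Finally, $\Omega_A^3(S_i)$ has simple top, whereas $\Omega_A(S_i)$ does not if two arrows start at $i$.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sec:proof1}

Write $N=N(R)=H^{-1}(\Gamma_0)$.

\begin{lemma}\label{lem:N}
The two actions of $z$ on $N$ coincide, and $N$ is finitely generated over $K[z]$. If $R$ is torsion-free over $K[z]$, then so is $N$.
\end{lemma}

\begin{proof}
The central element $c=z\otimes1-1\otimes z$ of $R^e$ annihilates $R$, and hence $N$. Also $N=H_2(\bP)$ is finitely generated over $K[z]\otimes_KK[z]$. This gives the first sentence. If $R$ is torsion-free, it is free over $K[z]$, so $c$ is a non-zero-divisor. By Lemma~\ref{lem:rees}, $N\cong\Hom_{R^e}(R,R^e/cR^e)$, which embeds in the free $K[z]$-module $R\otimes_{K[z]}R$.
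\end{proof}

The next proposition is the main step. It says that if almost all of $R$ is hit by the maps \eqref{eq:ss}, then almost all of $N$ is needed to do so.

\begin{proposition}\label{prop:rank}
If the deformation $A$ is finite-dimensional, then $\rk Z=0$ and $\rk N=\rk R$.
\end{proposition}

\begin{proof}
Let $M$ be a finite-dimensional $\overline R$-module. Lemmas \ref{lem:rees} and \ref{lem:bimodule} give $\Ext^1_{\overline R}(M,\overline R)\cong\Ext^2_R(M,R)=0$. So the finite-dimensional algebra $\overline R$ is self-injective (or zero). The same lemmas give bimodule isomorphisms
\[
 \overline N=N\otimes_R\overline R\cong\Ext^1_R\big(D(\overline R),R\big)\cong\Hom_{\overline R}\big(D(\overline R),\overline R\big).
\]
Thus $\overline N$ is an invertible $\overline R$-bimodule. In particular, $\overline N$ and $\overline R$ have the same length as bimodules.

Since $R$ is noetherian, the chain $(I_r)$ is eventually constant. By \eqref{eq:ss}, the bimodules $N/Z$ and $I$ have finite graded filtrations with the same factors, up to shifts of weight. Hence $\overline N/\overline Z$ and $\overline I$ have the same composition factors. But $R/I=\gr A$ is finite-dimensional, so $\overline I=\overline R$. Comparing lengths we get $\overline Z=0$, and comparing dimensions we get $\dim\overline N=\dim\overline R$.
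\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
(i) If $N$ is torsion-free, Proposition~\ref{prop:rank} gives $Z=0$. Apply Lemma~\ref{lem:lift} and Corollary~\ref{cor:selfinj}. The last assertion is part of Lemma~\ref{lem:N}.

(ii) Choose a homogeneous lift $\tilde z\in KQ$ of $z$. Left multiplication by $\tilde z$ is a chain map of both $\Gamma_0$ and $\Gamma$. Let $C_0$ and $C$ be its cones, with the weights of the source raised by $|z|$. We have $H^0(C_0)=R/zR$ and an exact sequence
\[
 0\to N/zN\to H^{-1}(C_0)\to\Ker(z|_R)\to0 .
\]
These spaces are finite-dimensional. Let $r_0$ exceed all the weights occurring in them.

Suppose that $A$ has order at least $r_0$. The filtration of $C$ is complete, with finite-dimensional factors and non-negative weights. Its spectral sequence therefore converges, and starts from $H^*(C_0)$. All non-zero differentials raise weight by at least $r_0$, so none ends in degree $0$ or $-1$. Consequently $\dim H^j(C)=\dim H^j(C_0)$ for $j=0,-1$.

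If $A$ is self-injective, then $H^{-1}(\Gamma)=0$. So $H^0(C)$ and $H^{-1}(C)$ are the cokernel and kernel of $\tilde z$ on $A$, and have the same dimension. By \eqref{eq:rank} and Proposition~\ref{prop:rank},
\[
 \dim N/zN=\dim R/zR-\dim\Ker(z|_R)=\rk R=\rk N .
\]
Applying \eqref{eq:rank} to $N$, we conclude that $N$ is torsion-free.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}\label{sec:proof2}

Let $R$ be a prime Jacobian order. Then $R$ and $N$ are torsion-free over $K[z]$. Every non-zero ideal of $R$ has finite codimension, because $M_n(L)$ is simple.

\begin{proposition}\label{prop:transversal}
There are transversal hyperpotentials of arbitrarily large weight. If $\rho'$ is transversal and $\lambda\neq0$, then $\Lambda(\lambda)$ is finite-dimensional and $\gr\Lambda(\lambda)=R/\fa$, where $\fa$ is independent of $\lambda$ and projective as a right $R$-module. If the weight of $\rho'$ is large enough, then $\fa\subseteq zR_+$.
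\end{proposition}

\begin{proof}
Fix $j\geq0$. The traces of the elements of $z^jR$ form a $K[z]$-module which spans $L$ over $K(z)$. If $\mathrm d$ vanished on this module, we would get first $\mathrm dz=0$ and then $\mathrm dL=0$, which is false. Paths which are not closed have trace zero. So there is a cycle $p$ of weight at least $j|z|$ with $\mathrm d\tr\phi(p)\neq0$. The cyclic derivatives of $p$ form a hyperpotential on which $\vartheta$ takes the value $\mathrm d\tr\phi(p)$. This proves the first claim.

Let $\rho'$ be transversal of weight $w+r$. The derivation $d'$ induces a bimodule map $\partial:N\to R$. We claim that $\partial\neq0$. Let $\epsilon^2=0$, and put $R'=KQ[\epsilon]/(\rho_a+\epsilon\rho'_a)$. This is the zeroth cohomology of $(\Gamma_0[\epsilon],d_0+\epsilon d')$, so there is an exact sequence
\[
 N\xrightarrow{\ \partial\ }R\xrightarrow{\ \epsilon\ }R'\to R\to0 .
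\]
Suppose that $\partial=0$. Then $R'$ is a flat first order deformation of $R$. By localization and Morita invariance, $\HH^2(R,M_n(L))\cong\HH^2(L,L)=0$. Hence $\phi$ lifts to a $K[\epsilon]$-algebra map $R'\to M_n(L)[\epsilon]$, say $a\mapsto\phi(a)+\epsilon\psi(a)$. With $c$ denoting the coefficients of $\sum a\rho_a$, the relations of $R'$ give
\[
 \phi(\rho'_a)=-\sum_{u,b,v}c(aubv)\,\phi(u)\psi(b)\phi(v).
\]
Since $c(aubv)=c(bvau)$ and $\phi(\rho_b)=0$, it follows that
\[
 \vartheta(\rho')=-\sum_b\tr\big(\psi(b)\,\mathrm d\phi(\rho_b)\big)=0,
\]
a contradiction.

Put $\fa=\partial(N)$. For the deformation $\Lambda(\lambda)$ we have $Z_r=N$, $I_{r+1}=\fa$ and $Z_{r+1}=\Ker\partial$. As $\fa\neq0$, the algebra $\Lambda(\lambda)$ is finite-dimensional. Proposition~\ref{prop:rank} now gives $\rk N=\rk R=\rk\fa$, so $\partial$ is injective. By \eqref{eq:ss}, $I=\fa\cong N$. All weights in $\fa$ are at least $r$, and $R/zR_+$ is finite-dimensional, which gives the last claim.

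For finite-dimensional $M$ we have $\Hom_R(M,R)=0=\Ext^2_R(M,R)$. By Lemma~\ref{lem:bimodule}, the functor $N\otimes_R-$ is therefore exact on finite-dimensional modules. So $N/NR_{\geq j}$ is projective over $R/R_{\geq j}$ for all $j$. The kernel of a graded projective cover of $N$ then lies in arbitrarily high weight, and is zero.
\end{proof}

For $\lambda=0$ we adapt the resolution of Shamash \cite{Sh} and Eisenbud \cite{Ei}.

\begin{proposition}\label{prop:singular}
Assume that $\fa\subseteq zR_+$, and that at least two arrows start at a given vertex. Then the simple $\Lambda(0)$-module $S$ at this vertex is not periodic.
\end{proposition}

\begin{proof}
Let $X$ be the minimal graded projective resolution of $S$ over $R$. We first show that it is infinite. By Lemmas \ref{lem:rees} and \ref{lem:bimodule}, the basic algebra $R/zR$ is self-injective. So $\Ext^j_R(S,R)$ is zero for $j\neq1$, and one-dimensional for $j=1$. If $X$ were finite, it would have length $1$. Then $\Ext^1_R(S,R)$ would map onto $\Ext^1_R(S,R/R_+)$, which has dimension at least $2$.

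The element $z$ kills $S$, and $\Hom_R(X,X)$ has no homology in positive degrees. We may thus choose inductively $R$-linear maps $s_j:X\to X$ of homological degree $2j-1$, with $s_0$ the differential, such that
\[
 s_0s_1+s_1s_0=z,\qquad \sum_{i+j=l}s_is_j=0\quad(l\geq2).
\]
Write $\fa=z\fb$. The ideal $\fb\subseteq R_+$ is projective as a right module, and hence so are its powers. Let
\[
 Y=\bigoplus_{i\geq0}X\fb^i ,
\]
with the homological degrees of the $i$-th summand raised by $2i$. Define $s:Y\to Y$ by letting $s_j$ map the $i$-th summand into the $(i-j)$-th, for $0\leq j\leq i$. Then $s^2$ is multiplication by $z$ from each summand to the preceding one. So $s^2$ has kernel $X$ and image $Y\fa$.

It follows that $Y/Y\fa$ is a complex of projective $\Lambda(0)$-modules with zeroth homology $S$. If $y$ has positive degree and $sy\in Y\fa$, write $sy=s^2y'$. Then $y-sy'$ is a cycle of $X$, hence a boundary. Thus $Y/Y\fa$ resolves $S$, and it is minimal because $\fb\subseteq R_+$. Since $R$ is prime, all the modules $X_j\fb^i$ are non-zero. So the term of degree $2i$ has more than $i$ indecomposable summands, and $S$ is not periodic.
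\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Proposition~\ref{prop:transversal} and Theorem~\ref{th:1} show that (iv) implies (iii). If (iii) holds, $\Omega^4_\Lambda$ permutes the simple modules, which gives (ii). Clearly (ii) implies (i), and (i) implies (iv) by Proposition~\ref{prop:singular}. In the symmetric case $\Omega^4_{\Lambda^e}(\Lambda)\cong\Lambda$, and the periods do not divide $2$ by Corollary~\ref{cor:selfinj}.
\end{proof}

\begin{example}\label{ex:tetra}
The tetrahedral quiver has three pairs of vertices, arranged cyclically as
\[
 \{1,2\}\to\{5,6\}\to\{3,4\}\to\{1,2\},
\]
with an arrow from each vertex of a pair to each vertex of the next pair. Sum its eight triangles with signs which are opposite on triangles sharing an arrow, the triangle $\beta\varepsilon\eta:4\to2\to5\to4$ having sign $-$. Let $\rho$ consist of the cyclic derivatives of this sum, and give all arrows weight $1$. In $R$, any two parallel paths of the same length are equal. Send an arrow $i\to j$ to the matrix unit $E_{ij}$, multiplied by $z$ if $j\in\{1,2\}$. This identifies $R$ with a $K[z]$-order in $M_6(K(z))$. For $m\geq2$, put
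\[
 \rho'_\eta=-(\beta\varepsilon\eta)^{m-1}\beta\varepsilon,\quad
 \rho'_\beta=-(\varepsilon\eta\beta)^{m-1}\varepsilon\eta,\quad
 \rho'_\varepsilon=-(\eta\beta\varepsilon)^{m-1}\eta\beta,
\]
and $\rho'_a=0$ otherwise. Then $\vartheta(\rho')=-z^{m-1}\mathrm dz\neq0$.

Let $\lambda\neq0$. The four paths of length $3$ from a vertex to its partner are linked cyclically by four relations, exactly one of which is deformed. Hence $\fa$ contains all non-closed paths of length $3m$. The quotient of $R$ by these paths is, by definition, $\Lambda(m,0)$, and has dimension $36m$. On the other hand, $\Lambda(m,\lambda)$ is symmetric of dimension $36m$, and its parallel paths of length $3m-1$ are equal \cite[Theorem~1 and Lemma~4.5]{HTA}. So it satisfies the relations $\rho+\lambda\rho'$. Comparing dimensions, we get $\Lambda(\lambda)\cong\Lambda(m,\lambda)$, also for $\lambda=0$, and $\fa\subseteq zR_+$. Theorem~\ref{th:2} now gives \cite[Theorem~3]{HTA}.
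\end{example}

\begin{example}
Let $K$ have characteristic zero, and let $Q$ have two loops $x,y$ of weights $3,2$. Take $\rho_x=x^2+y^3$ and $\rho_y=xy^2+yxy+y^2x$. In $R$ the element $z=y^3$ is central and $xyxy=yxyx$. So $1,x,xy,xyx$ span $R$ as a left $K[y]$-module. Their images are independent under
\[
 x\mapsto\begin{pmatrix}0&1\\-q^3&0\end{pmatrix},\qquad
 y\mapsto\begin{pmatrix}q&0\\0&\omega q\end{pmatrix},
\]
where $\omega$ is a primitive cube root of unity. Thus $R$ is an order in $M_2(K(q))$. For $n\geq5$, the hyperpotential $\rho'_x=0$, $\rho'_y=y^{n-1}$ has $\vartheta(\rho')=(1+\omega^n)q^{n-1}\mathrm dq\neq0$. Up to rescaling, the resulting algebras form the family $E_{6,n}$ of Brown and Wemyss \cite{BW}.
\end{example}

\section{Proof of Theorem~\ref{th:3}}\label{sec:proof3}

Put $h=k+1$. We use Theorem~\ref{th:1} to produce an auxiliary graded symmetric algebra of period $4$, whose socle has degree zero while its fourth bimodule syzygy is generated in non-zero degree. We then twist the multiplication. The auxiliary algebra is modelled on the subdivided triangles of Fock and Goncharov \cite{FG}, with potentials like those in \cite{Sm}. For $h=2$ its quiver is the one used in \cite{En}.

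Consider the lattice points $u\in\bZ^3$ in the plane $u_1+u_2+u_3=h$. From each of them draw three arrows, labelled by their directions
\[
 x_1=(-1,1,0),\qquad x_2=(0,-1,1),\qquad x_3=(1,0,-1).
\]
The lines $u_s\in h\bZ$ are called \emph{walls}, and their intersection points \emph{corners}. The walls cut the plane into \emph{large triangles}. Let $P$ be the quiver obtained by deleting the corners, and call its oriented $3$-cycles \emph{faces}.

Let $G$ be the orientation preserving subgroup of the group generated by the reflections in the walls. It acts freely on $P$ and on the faces, and permutes the labels cyclically. The quiver $Q=P/G$ consists of two large triangles, without their corners, glued along their sides. It has $h^2-1=k(k+2)$ vertices, and at least two arrows start at each of them. Once a lift of its source is chosen, a path of $Q$ is a word in $x_1,x_2,x_3$.

Give all arrows weight $1$. Let $W$ be the sum of the faces $x_1x_3x_2$ of $Q$ minus the sum of the faces $x_1x_2x_3$, and let $\rho$ consist of its cyclic derivatives. The relations of $R$ say that the letters commute, and that a word is zero if it meets a corner. A path is therefore zero in $R$ exactly when some rearrangement of it meets a corner. In particular $x_s^hx_{s'}^h=0$ for $s\neq s'$.

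A \emph{strip} is the open region between consecutive parallel walls. The group $G$ is transitive on strips. The stabilizer of the \emph{standard strip} $0<u_3<h$ is generated by the translation by $3h$ steps in direction $x_1$. Call $l=h-u_3$ the \emph{level}, so that $x_3$ raises the level and $x_2$ lowers it. For $1\leq l\leq h-1$, the word $x_1^{3h}$ at level $l$ is a cycle $B_l$ of $Q$. Each arrow not on a wall occurs exactly once in exactly one $B_l$. The element $z=x_1^{3h}+x_2^{3h}+x_3^{3h}$, summed over all vertices, is central in $R$. Every path of length $12h$ lies in $zR$, so $R$ is finite over $K[z]$.

\begin{lemma}\label{lem:hypersurface}
The module $N(R)$ is torsion-free over $K[z]$. Moreover, $H^{-2}(\Gamma_0)$ is freely generated, on either side, by an element $\iota_0$ of weight $3h$ which commutes with $R$.
\end{lemma}

\begin{proof}
We use the description of derived quotients by Tate cohomology; compare \cite{KY,Bo}. Grade $S=K[x_1,x_2,x_3]$ by $\bZ^3/(h\bZ^3+\bZ(1,1,1))$. Its component of degree zero is the hypersurface
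\[
 O=K[X_1,X_2,X_3,Y]/(X_1X_2X_3-Y^h),\qquad X_s=x_s^h,\quad Y=x_1x_2x_3,
\]
and $S$ is a maximal Cohen--Macaulay $O$-module. For each $s$, every component $S_u$ contains a monomial not involving $x_s$. Hence $\Hom_O(S_u,S_v)=S_{v-u}$.

Let $T$ be the group of translations preserving the set of corners. The algebra $E=\End_O(S)$ is thus given by the full lattice quiver modulo $T$, with commutativity relations. Its Ginzburg algebra $\Gamma'$ is quasi-isomorphic to $E$, being a covering of the standard dg resolution of $S$. Let $e$ be the idempotent of the corners. Then $\Gamma''=\Gamma'/\Gamma'e\Gamma'$ is the Ginzburg algebra of $P/T$.

The dg module $\Gamma'e$ is semifree over $e\Gamma'e$, on the paths meeting $e$ only at their end. So $\Gamma'e\Gamma'=\Gamma'e\otimes_{e\Gamma'e}e\Gamma'$ computes $S\otimes^{\mathbf L}_OS^\vee$, where $S^\vee=\Hom_O(S,O)$. This gives isomorphisms of $E$-bimodules
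\begin{align*}
 H^0(\Gamma'')&\cong\operatorname{Coker}(S\otimes_OS^\vee\to E)\cong\widehat{\Ext}{}^0_O(S,S),\\
 H^{-1}(\Gamma'')&\cong\Ker(S\otimes_OS^\vee\to E)\cong\widehat{\Ext}{}^{-1}_O(S,S),\\
 H^{-2}(\Gamma'')&\cong\Tor_1^O(S,S^\vee)\cong\widehat{\Ext}{}^{-2}_O(S,S).
\end{align*}
Tate cohomology over a hypersurface is $2$-periodic, by a natural isomorphism determined by the equation \cite{Ei}. So $H^{-1}(\Gamma'')\cong\Ext^1_O(S,S)$. Also, $H^{-2}(\Gamma'')$ is freely generated over $H^0(\Gamma'')$ by a central element. Like the equation, this element has multidegree $(h,h,h)$ and is invariant under cyclic permutation of the variables.

A free cover $O^n\to S$, with kernel $M$, gives an exact sequence
\[
 0\to E\to S^n\to\Hom_O(M,S)\to\Ext^1_O(S,S)\to0 .
\]
The first two modules have depth $3$, and the third has depth at least $2$. So the last has positive depth. Thus no non-zero element of $H^{-1}(\Gamma'')$ is killed on the right by all arrows.

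Both $\Gamma''$ and $\Gamma_0$ have the Ginzburg dg category of $P$ as a Galois covering. The elements killed by all arrows form a subspace which is graded by the covering group, so its vanishing passes from $\Gamma''$ to $\Gamma_0$. Hence $N(R)$ is torsion-free. The central generator lifts to a family of classes, one at each vertex of $P$, commuting with the arrows. This family is invariant under $T$ and under the rotation of order $3$ about a corner. It is therefore $G$-invariant, and descends to $\iota_0$.
\end{proof}

Choose pairwise distinct $\mu_0,\dots,\mu_{h-1}\in K$. Let $A$ be the Jacobian algebra of
\[
 W-\sum_{l=1}^{h-1}(\mu_l-\mu_{l-1})B_l .
\]
Since $3h>3$, it is a deformation of $R$.

\begin{lemma}\label{lem:finite}
The algebra $A$ is finite-dimensional.
\end{lemma}

\begin{proof}
First let $\Pi$ be the algebra with vertices the levels $1,\dots,h-1$, with loops $x_1$ commuting with the arrows $x_2,x_3$, and with relations
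\[
 x_3x_2-x_2x_3=(\mu_l-\mu_{l-1})q\quad\text{at level }l,\qquad q=x_1^{3h-1}.
\]
Words leaving these levels are zero. This is a central extension of a preprojective algebra, as in \cite{ER}. The element $f$ given at level $l$ by $x_3x_2-\mu_lq=x_2x_3-\mu_{l-1}q$ is central. At level $l$ we have
\[
 0=x_2^lx_3^l=\prod_{j<l}(f+\mu_jq),\qquad 0=x_3^{h-l}x_2^{h-l}=\prod_{j\geq l}(f+\mu_jq).
\]
These binary forms are coprime. Hence $x_1^r=0$ in $\Pi$ for some $r$.

Fix a vertex $v$ in the standard strip, and read all words from $v$. Let $E_j\subseteq A$ be spanned by the paths of length at least $j$ which leave the strip. Inside the strip, the relations of $A$ and $\Pi$ differ only by words which leave it, since $x_2^{3h-1}$ and $x_3^{3h-1}$ always do so. Therefore $x_1^r\in E_0$. We claim that
\[
 x_1^{3h}E_j\subseteq E_{j+3h+1}.
\]
It suffices to treat a path $y$ ending on one of the two walls of the strip. Then $yx_1^{3h}$ meets a corner. So $x_1^{3h}y$ is a linear combination of elements $u\rho_au'$ whose terms are rearrangements of it. In $A$, such an element is a multiple of $ux_s^{3h-1}u'$, where $x_s$ is the label of $a$. This path is longer than $x_1^{3h}y$. It leaves the strip if $s\neq1$, and ends at the same level as $y$ if $s=1$. The claim follows.

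We obtain $x_1^{3hn+r}\in F^{3hn+n}A$ for all $n$. For $n>r$, this path is zero in $\gr A$. As $G$ is transitive on strips, $z$ is nilpotent in $\gr A$, and the lemma follows.
\end{proof}

By Proposition~\ref{prop:rank} and Theorem~\ref{th:1}, we now know that $Z=0$ and that $A$ is self-injective. To prove that $A$ is symmetric we need a finer grading, and the following description of the non-zero paths.

\begin{lemma}\label{lem:shape}
A path which is non-zero in $R$ lies in a strip, or in an open triangle of side at most $2h$ bounded by walls.
\end{lemma}

\begin{proof}
Let the path start at $v$ and contain the letter $x_s$ exactly $n_s$ times. Its rearrangements visit the points $v+\sum b_sx_s$ with $0\leq b_s\leq n_s$. Normalizing by $\min b_s=0$, we see that these are all the lattice points $u$ of the plane with
\[
 -n_1\leq u_1-v_1\leq n_3,\quad -n_2\leq u_2-v_2\leq n_1,\quad -n_3\leq u_3-v_3\leq n_2 .
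\]
If the range of some $u_s$ contains no multiple of $h$, the path lies in a strip. Otherwise, let $m_s$ and $M_s$ be the least and greatest such multiples. No corner is visited, so $\sum M_s\leq0$ or $\sum m_s\geq2h$. The required triangle is given by $u_s<M_s+h$ in the first case, and by $u_s>m_s-h$ in the second.
\end{proof}

Attach the faces to $Q$. The resulting complex is the union of two discs meeting in three disjoint arcs (points, if $h=2$). It is homotopy equivalent to the graph $\Theta$ with two vertices joined by three edges of length $1$. Vertices of $Q$ inside a large triangle go to a vertex of $\Theta$, vertices on a wall go to the midpoint of an edge, and arrows go to paths of length at most $1$. All the cycles $B_l$ go to the loop passing through the edges $1,2,3,1,2,3$. This loop is the commutator of free generators $U,V$ of $\pi_1(\Theta)$.

Choose a walk from a base vertex to each vertex. Homotopy class and length then grade $\Gamma_0$ by $\pi_1(\Theta)\times\langle\ell\rangle$, each face having degree $\ell^3$. Consider the quotient
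\[
 \mathcal H=\big\langle U,V,\ell \;\big|\; \ell\text{ central},\ UVU^{-1}V^{-1}=\ell^{3-3h}\big\rangle ,
\]
a central extension of $\bZ^2$ by the infinite cyclic group $\langle\ell\rangle$. In $\mathcal H$ the cycles $B_l$ also have degree $\ell^3$. So $A$ and $\bP$ are $\mathcal H$-graded, and the differential of $\Gamma$ is homogeneous, with $\deg t_i=\ell^3$.

\begin{lemma}\label{lem:arrow}
Let $a$ be an arrow, and let $y$ be a path, non-zero in $R$, with the same source, target and $\mathcal H$-degree as $a$. Then $y=a$.
\end{lemma}

\begin{proof}
The loop $ya^{-1}$ is null-homologous. It therefore lifts to a loop in the maximal abelian cover of $\Theta$, which is the hexagonal net. Suppose that $y$ lies in a triangle as in Lemma~\ref{lem:shape}. Then this loop is homotopic to one of length at most $3$, so is null-homotopic. Equality of degrees gives $|y|=1$. The lifts of $y$ and $a$ to $P$ have the same ends, so $y=a$.

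Otherwise we may assume that $y$ lies in the standard strip. Its lift to the net runs along the boundary of one hexagon. The lift of $a$ joins two points of this boundary and has length at most $1$, so it also runs along it. Thus $y$ is homotopic to $(x_1^{3h})^na$ for some $n\in\bZ$. Equality of degrees gives $|y|=1+3n(h-1)$, whence $n\geq0$. Comparing endpoints in $P$ and lengths, we find that the exponent vector of $y$ is that of $a$ plus $n(3h,0,0)-n(1,1,1)$. Its last two entries are non-negative only if $n=0$. Hence $y=a$.
\end{proof}

\begin{proposition}\label{prop:symmetric}
The algebra $A$ is symmetric. The graded bimodule $\Omega^4_{A^e}(A)$ is freely generated on either side by an element $\iota$ of degree $\ell^{3h}$ which commutes with $A$. The socle of $A$ has degree $\ell^{3h-3}$.
\end{proposition}

\begin{proof}
For each vertex $v$, the element $e_v\iota_0$ spans the part of weight $3h$ of $e_vH^{-2}(\Gamma_0)$. So it is homogeneous for $\pi_1(\Theta)$. Since $a\iota_0=\iota_0a\neq0$ for every arrow $a$, its degree is central in this free group, hence trivial. Thus $\iota_0$ has degree $\ell^{3h}$.

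By Lemma~\ref{lem:lift}, $\iota_0$ lifts to a cocycle $\iota$ of $\Gamma$. Taking components, we may assume that $\iota$ has degree $\ell^{3h}$ and commutes with the $e_v$. Successive approximation, using Lemma~\ref{lem:hypersurface}, shows that each cocycle in $F^n\Gamma^{-2}$ is cohomologous to $x\iota$, and also to $\iota x'$, with $x,x'\in F^{n-3h}\Gamma^0$. By Corollary~\ref{cor:selfinj}, $H^{-2}(\Gamma)\cong\Omega^4_{A^e}(A)$ has the same dimension as the basic algebra $A$. So $\iota$ is a free generator on either side, and $\iota x=\sigma(x)\iota$ defines a graded automorphism $\sigma$ of $A$ fixing the $e_v$.

As $\iota_0$ commutes with $R$, we have $\sigma(a)-a\in\rad^2A$ for each arrow $a$. The algebra $A$ has a basis consisting of paths which are non-zero in $R$, so Lemma~\ref{lem:arrow} gives $\sigma(a)\in Ka$. Hence $\sigma$ is the identity, and $A$ is symmetric by Corollary~\ref{cor:selfinj}.

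Finally, tensor the embedding $A\iota\to\bP_3$, which splits on the left, with the simple module at $v$. We obtain a simple submodule of $t_v\otimes e_vA$ of degree $\ell^{3h}$. Since $\deg t_v=\ell^3$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Since $3h-3=3k$, there is a homomorphism $\mathcal H\to\bZ\times\bZ/3k$ with $U\mapsto(1,0)$, $V\mapsto(0,0)$ and $\ell\mapsto(0,1)$. Write $(i(x),n(x))$ for the resulting degree of a homogeneous element $x$. The socle of $A$ has degree $(0,0)$, and $\iota$ has degree $(0,3)$. Choose $\zeta\in K$ such that $\xi=\zeta^3$ is a primitive $k$-th root of unity. Let $A'$ be the space $A$ with the product
\[
 x*y=\zeta^{\,i(x)n(y)}xy ,
\]
a twist in the sense of \cite{Zh}. It is a basic algebra with the same connected quiver $Q$.

Let $\psi$ be the component of degree $(0,0)$ of a symmetrizing form of $A$. It vanishes on commutators and agrees with the original form on the socle, so it is again symmetrizing. If $x$ and $y$ have opposite degrees, then $i(x)n(y)=i(y)n(x)$. Hence $\psi(x*y)=\psi(y*x)$, and $A'$ is symmetric.

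The formula for $*$ also turns graded $A$-bimodules into $A'$-bimodules. This operation is exact, and takes $\bP_j$ to $A'\otimes V_j\otimes A'$. So it takes $\bP$ to the beginning of a minimal bimodule resolution of $A'$, with fourth syzygy freely generated by $\iota$. We have
\[
 \iota*x=\theta(x)*\iota,\qquad\text{where }\theta(x)=\xi^{-i(x)}x .
\]
Therefore $\Omega^{4j}_{(A')^e}(A')\cong{}_1A'_{\theta^j}$ for all $j\geq1$.

The automorphism $\theta$ fixes the vertices, so $\Omega^4_{A'}$ fixes every simple module. The third syzygy of a simple module has simple top and the first does not, so each has period exactly $4$. The period of $A'$ is thus $4j$, where $j$ is minimal such that $\theta^j$ is inner. An inner automorphism multiplies the arrows, modulo $\rad^2A'$, by scalars whose product along any closed walk is $1$, inverse arrows contributing inverse scalars. For $\theta^j$ and a closed walk of class $U$, this product is $\xi^{-j}$. Hence $k$ divides $j$. Since $\theta^k$ is the identity, the period of $A'$ is $4k$.
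\end{proof}

\end{document}
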